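\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\ZZ{{\mathbb Z}}
\def\JC{{\rm JC}}
\def\KI{{\rm K2}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Jukes--Cantor and Kimura models on arbitrary trees]
{Toric ideals of the Jukes--Cantor and Kimura 2-parameter models on arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13P10, Secondary: 62R01, 92D15}

\begin{abstract}
We prove that, on every tree, the toric ideal of the Jukes--Cantor DNA model
has a Gr\"obner basis of degree at most three, and that of the Kimura
2-parameter model has one of degree at most four. Both bounds are sharp.
This removes the hypothesis that the tree is binary from the theorem of
Sturmfels and Sullivant on these two models.
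\end{abstract}

\maketitle

\section*{Introduction}

A basic problem of algebraic statistics is to find the equations of a model of
evolution on a tree. For a group-based model, a discrete Fourier transform
turns this into a problem on toric ideals \cite{ES, SS}. That problem reduces
to claw trees, which have a single interior vertex \cite{SS, DK}. For binary
trees, only the claw with three leaves is needed, and a finite computation
suffices. For arbitrary trees, one has to control all claws at once.
We do this for the Jukes--Cantor DNA model and the Kimura 2-parameter model.

Let $K$ be a field, $\Sigma$ a finite alphabet and $E$ a finite set, whose
elements are called {\em columns}. To a set of words $A \subset \Sigma^E$ we
attach the homomorphism
$$
K[x_w : w \in A] \longrightarrow K[t_{e,a} : e \in E,\ a \in \Sigma],
\qquad x_w \longmapsto \prod_{e \in E} t_{e,w(e)}.
$$
Its image is the {\em toric ring} $K[A]$ and its kernel is the
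{\em toric ideal} $I_A$. Our reference for toric ideals and Gr\"obner bases
is \cite{Stu}.

Let $\Gamma$ be a finite tree with edge set $E$ and with at least one interior
vertex. We consider the following two sets of words.
\begin{itemize}
\item
$\JC(\Gamma)$ is the set of $w \in \{0,1\}^E$ such that no interior vertex
lies on exactly one edge labeled $1$.
\item
$\KI(\Gamma)$ is the set of $w \in \{0,1,*\}^E$ such that, at every interior
vertex, the number of edges labeled $*$ is even and, if this number is zero,
the number of edges labeled $1$ is even.
\end{itemize}
These words arise from the labelings of $E$ by elements of $(\ZZ/2\ZZ)^2$ with
sum zero at each interior vertex. In the first case the three nonzero elements
are identified, and in the second case two of them are. By \cite{SS}, in
Fourier coordinates and modulo the linear invariants, $I_{\JC(\Gamma)}$ and
$I_{\KI(\Gamma)}$ are the ideals of phylogenetic invariants of the
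{\em Jukes--Cantor DNA model} and the {\em Kimura 2-parameter model} on
$\Gamma$. When $\Gamma$ is the claw with edge set $[n]=\{1,\ldots,n\}$, we
write $\JC_n$ and $\KI_n$.

\begin{Example}
\label{three}
We have $\JC_3=\{000,011,101,110,111\}$ and
$$
\KI_3=\{000,\ 011,\ 101,\ 110,\ 0{*}{*},\ 1{*}{*},\ {*}0{*},\ {*}1{*},\
{*}{*}0,\ {*}{*}1\}.
$$
Their toric ideals contain, respectively, the binomials
$$
x_{000}\,x_{111}^2-x_{011}\,x_{101}\,x_{110}, \qquad
x_{000}\,x_{011}\,x_{1**}^2-x_{101}\,x_{110}\,x_{0**}^2 .
$$
In each case the two terms are coprime, and no third monomial has the same
image. Hence neither binomial is generated by elements of smaller degree.
\end{Example}

The closest earlier result is the following.

\begin{Theorem}[\cite{SS}]
\label{old}
If every interior vertex of $\Gamma$ has degree three, then $I_{\JC(\Gamma)}$
has a Gr\"obner basis of degree at most $3$, and $I_{\KI(\Gamma)}$ has a
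Gr\"obner basis of degree at most $4$.
\end{Theorem}

Arbitrary trees have been treated for two related models. For the two-state
model, a quadratic Gr\"obner basis was proposed in \cite{CP}, an error was
found in \cite{Sak}, and such a basis was obtained by Ohsugi \cite{Ohs}. For
the Kimura 3-parameter model, Micha{\l}ek and Ventura \cite{MV} proved the
conjecture of \cite{SS} that the toric ideal is generated in degree four.
Their theorem does not cover our two models, because identifying letters
changes the toric ideal. As far as we know, it has remained open whether the
bounds of Theorem \ref{old} hold on arbitrary trees, even as bounds for
generators. Our main result shows that they do.

\begin{Theorem}
\label{main}
Let $\Gamma$ be an arbitrary tree.
\begin{enumerate}
\item[(a)] $I_{\JC(\Gamma)}$ has a Gr\"obner basis of degree at most $3$.
\item[(b)] $I_{\KI(\Gamma)}$ has a Gr\"obner basis of degree at most $4$.
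\end{enumerate}
If $\Gamma$ has a vertex of degree at least three, then neither ideal is
generated in smaller degree.
\end{Theorem}

In Section 1, we set up the language of tables and recall how to pass from
claws to trees.

In Section 2, we treat the Jukes--Cantor model by means of a monomial order on
families of sets. We also show that its toric ring is normal.

In Section 3, we treat the Kimura 2-parameter model. This is the main part of
the paper. The monomial order used there reads each word from left to right,
and it takes the stars of a word into account only when it reaches the first
of them.

In Section 4, we assemble the proof of Theorem \ref{main}.

\section{Tables and gluing}

Let $A \subset \Sigma^E$. We regard a monomial in the variables $x_w$ as a
multiset of words. We call it a {\em table}, and its words are its {\em rows}.
Two tables are {\em equivalent} if they have the same multiset of letters in
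each column. The ideal $I_A$ is spanned by the differences of equivalent
tables.

Fix a monomial order $<$. A {\em $p$-reduction} of a table $T$ replaces at
most $p$ of its rows by other words of $A$, so that the new table is
equivalent to $T$ and smaller than $T$. The monomials outside
${\rm in}_<(I_A)$ are the least tables of the equivalence classes. Therefore
$I_A$ has a Gr\"obner basis of degree at most $p$ with respect to $<$ if and
only if each class contains just one table without a $p$-reduction.

All our orders compare the numbers of rows first. They then compare a list of
further data in turn, and any remaining tie is broken by a fixed monomial
order.

The next lemma is known; see \cite{SS} and, for toric fiber products in
general, \cite{Sul}. Its method is to lift binomials from a coarser
configuration and to finish by sorting. The same method is used for nested
configurations in \cite{AHOT, OH}, and we use such a lifting again in
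Section 3.

\begin{Lemma}
\label{glue}
Let $E=E_1 \cup E_2$ with $E_1 \cap E_2=\{e\}$, and let
$A_i \subset \Sigma^{E_i}$. Let $A$ be the set of words whose restriction to
$E_i$ lies in $A_i$ for $i=1,2$. If $p \geq 2$ and both $I_{A_1}$ and $I_{A_2}$
have Gr\"obner bases of degree at most $p$, then so does $I_A$.
\end{Lemma}

\begin{proof}
Let $<_1$ and $<_2$ be the given orders. Number the words of $A_i$, and let
$\rho_i(w)$ be the number of the restriction of $w$ to $E_i$. Compare tables by
their restrictions to $E_1$ under $<_1$, next by their restrictions to $E_2$
under $<_2$, and next by the sum of $-\rho_1(w)\rho_2(w)$ over the rows $w$.

Let $T$ have no $p$-reduction. A $p$-reduction of one restriction preserves the
multiset of letters in column $e$ of the rows involved. Hence it lifts to a
$p$-reduction of $T$ that fixes the other restriction. Thus both restrictions
of $T$ are least in their classes.

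Suppose that two rows $w,w'$ satisfy $w(e)=w'(e)$, $\rho_1(w)<\rho_1(w')$ and
$\rho_2(w)>\rho_2(w')$. Then exchanging their restrictions to $E_2$ is a
$2$-reduction. So, for each letter in column $e$, the rows of the two
restrictions are matched in increasing order. Hence $T$ is determined by its
class.
\end{proof}

\section{Gr\"obner bases for the Jukes--Cantor model}

In this section the rows are subsets of $[n]$, identified with words in
$\{0,1\}^n$. For $S \subset [n]$ and $1 \leq i \leq n+1$, put
$$
\kappa_i(S)=\bigl(\,|S \cap \{i,\ldots,n\}|,\ S \cap \{1,\ldots,i-1\}\,\bigr).
$$
Number the possible values of $\kappa_i$ so that a value with a larger first
entry gets a smaller number. Let $\rho_i(S)$ be the number of $\kappa_i(S)$.
For a table $T$ define
$$
\omega_0(T)=\sum_{S \in T}|S|^2, \qquad
\omega_i(T)=\sum_{S \in T,\ i \in S}\rho_i(S) \quad (1 \leq i \leq n).
$$
Let $<_0$ be the monomial order that compares
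$\omega_0,\omega_1,\ldots,\omega_n$ in turn. The following lemma is Ryser's
greedy construction of a $(0,1)$-matrix \cite{Rys}, expressed in terms of this
order.

\begin{Lemma}
\label{ryser}
Suppose that $T$ has no reduction with respect to $<_0$ that replaces two
nonempty sets by two sets of the same sizes. Then $T$ is determined by its
equivalence class and the multiset of the sizes of its rows.
\end{Lemma}

\begin{proof}
Suppose that rows $S,S'$ satisfy $i \notin S$, $i \in S'$ and
$\rho_i(S)<\rho_i(S')$. Then $S$ has more elements greater than $i$ than $S'$
has, so there is $l>i$ in $S \setminus S'$. Move $i$ from $S'$ to $S$ and $l$
from $S$ to $S'$. Each row keeps its size and its values
$\kappa_1,\ldots,\kappa_i$. Hence $\omega_0,\ldots,\omega_{i-1}$ are unchanged
and $\omega_i$ decreases, contrary to the assumption.

Thus the rows containing $i$ are rows with the smallest values of $\rho_i$, and
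their number is given by the class of $T$. It follows that the multiset of the
values $\kappa_i(S)$ determines that of the values $\kappa_{i+1}(S)$. Since
$\kappa_1(S)=(|S|,\emptyset)$ and $\kappa_{n+1}(S)=(0,S)$, the lemma follows.
\end{proof}

\begin{Theorem}
\label{jc}
The ideal $I_{\JC_n}$ has a Gr\"obner basis of degree at most $3$ with respect
to $<_0$.
\end{Theorem}

\begin{proof}
The words of $\JC_n$ are the sets of size different from one. Each of the
following operations stays inside $\JC_n$ and decreases $\omega_0$.
\begin{enumerate}
\item[(1)]
If $2 \leq |S| \leq |S'|-2$, move an element of $S' \setminus S$ to $S$.
\item[(2)]
If $S=\emptyset$ and $|S'| \geq 4$, move two elements of $S'$ to $S$.
\item[(3)]
If $S=\emptyset$ and $|S'|=|S''|=3$, move an element of $S'$ and a different
element of $S''$ to $S$.
\end{enumerate}

Let $T$ have $k$ rows, of total size $m$, and no $3$-reduction. If no row is
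empty, then $m \geq 2k$, and the sizes differ by at most one by (1). If some
row is empty, then by (2) and (3) all sizes lie in $\{0,2,3\}$ and $3$ occurs
at most once, so that $m<2k$. In both cases $k$ and $m$ determine the multiset
of sizes. By Lemma \ref{ryser}, $T$ is determined by its class.
\end{proof}

\begin{Proposition}
\label{normal}
The toric ring $K[\JC(\Gamma)]$ is normal for every tree $\Gamma$.
\end{Proposition}

\begin{proof}
Let $(b_e)$ be an integer point of $k$ times the convex hull of $\JC(\Gamma)$.
By \cite[Proposition 13.5]{Stu}, it suffices to write it as a sum of $k$ words.

Fix an interior vertex. Let $m$ be the sum and $r$ the maximum of the $b_e$
over the edges at this vertex. Then $r \leq k$ and $2r \leq m$. List these
edges, each repeated $b_e$ times consecutively, and deal the list cyclically
into $r$ rows. Every row receives at least two edges, all distinct. Add $k-r$
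empty rows.

The tables obtained at two adjacent vertices have the same letters in their
common column. Since $\Gamma$ is a tree, their rows can be joined to form $k$
words of $\JC(\Gamma)$.
\end{proof}

\section{Gr\"obner bases for the Kimura 2-parameter model}

The {\em star set} of a word in $\{0,1,*\}^n$ is the set of columns in which it
has the letter $*$. A word is {\em plain} if its star set is empty, and
{\em starred} otherwise. A string of $0$'s and $1$'s is {\em even} or {\em odd}
according to its number of $1$'s. Thus $\KI_n$ consists of the even plain words
and the starred words with an even number of stars.

In intermediate steps we also allow odd plain rows, which we call {\em faulty}.
The {\em pattern} of a table is the table of the star sets of its rows.

\subsection{The monomial order}

We form a list $Q_1,\ldots,Q_L$ of questions about a word. For $i=1,\ldots,n$
in turn, we append
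\begin{itemize}
\item
the {\em star questions} ``is the star set equal to $S$?'', one for each
nonempty set $S$ of even size with $\min S=i$, in any order; and then
\item
the {\em letter question} ``is the letter in column $i$ equal to $1$?''.
\end{itemize}
The answers to all the questions determine the word.

Fix $j$. At {\em stage} $j$, the {\em head} of a word is its restriction to the
columns whose letter questions are among $Q_1,\ldots,Q_j$. Its {\em tail} is
its restriction to the other columns. The word is {\em open} if it answers no
to all star questions among $Q_1,\ldots,Q_j$, and {\em closed} otherwise.

Every plain word is open, and the head of an open word contains no star. The
first $j$ answers determine whether a word is open and, if so, the parity of
its head.

Let $\nu_j(T)$ be the number of open rows of $T$ with an odd head at stage $j$.
For a string $\alpha$ of $j-1$ answers, let $\mu_\alpha(T)$ be the number of
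rows that answer $\alpha$ to $Q_1,\ldots,Q_{j-1}$ and yes to $Q_j$. Listing the
strings $\alpha$ in a fixed order, put
$$
D_j(T)=\bigl(\nu_j(T),\ (\mu_\alpha(T))_\alpha\bigr).
$$
These vectors are additive in $T$, and we compare them lexicographically.
Let $<$ be the monomial order that compares the patterns under $<_0$, and then
$D_1,\ldots,D_L$ in turn.

By induction on $j$, the number of rows of $T$ and the vectors
$D_1(T),\ldots,D_j(T)$ determine the multiset of the strings formed by the
first $j$ answers of its rows. In particular, no tie remains.

\begin{Lemma}
\label{pattern}
Equivalent tables without $2$-reductions have the same pattern. If such a table
has a plain row, then each of its starred rows has exactly two stars.
\end{Lemma}

\begin{proof}
To move a star from one row to another, we exchange their letters in the column
concerned. If both new star sets are nonempty and of even size, then both new
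rows lie in $\KI_n$.

Let $T$ have no $2$-reduction. If two of its star sets satisfied
$|S'| \geq |S|+4$, we could move two elements of $S' \setminus S$ to $S$ and
decrease $\omega_0$. Hence the sizes of the star sets are even numbers that
differ by at most two. This proves the second assertion.

It also shows that the class of $T$ determines the multiset of these sizes.
The reductions of the pattern considered in Lemma \ref{ryser} lift to $T$ in
the same way. That lemma now gives the first assertion.
\end{proof}

\subsection{Reductions with four rows}

\begin{Theorem}
\label{kimura}
The ideal $I_{\KI_n}$ has a Gr\"obner basis of degree at most $4$ with respect
to $<$.
\end{Theorem}

\begin{proof}
Let $T'$ be the least table of a class, and let $T \neq T'$ belong to the same
class. We have to find a $4$-reduction of $T$. By Lemma \ref{pattern}, we may
assume that $T$ and $T'$ have the same pattern, and that every starred row has
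exactly two stars if there is a plain row.

Let $j$ be the least index with $D_j(T) \neq D_j(T')$. Then $D_j(T')<D_j(T)$.
From now on we work at stage $j$, and we write $\nu=\nu_j$. Note that
$\nu(T') \leq \nu(T)$.

Match the rows of $T$ with those of $T'$ so that partners have the same first
$j-1$ answers. Let $Y$ consist of the rows of $T$ that answer yes to $Q_j$
while their partners answer no. Let $N$ consist of those that answer no while
their partners answer yes. The total number of answers yes to $Q_j$ is fixed by
the class and the pattern, so $|Y|=|N|$.

For $w \in Y \cup N$, let $c(w)$ be the change of $D_j$ when the $j$th answer of
$w$ goes from no to yes. Its first entry $\delta(w)$ lies in $\{-1,0,1\}$, and
\begin{equation}
\label{total}
D_j(T')-D_j(T)=\sum_{w \in N}c(w)-\sum_{w \in Y}c(w).
\end{equation}
A {\em block} is a pair $Y_0 \subset Y$, $N_0 \subset N$ with $|Y_0|=|N_0|$.
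Its {\em value} is $\sum_{N_0}c(w)-\sum_{Y_0}c(w)$. We write $\Delta$ for the
first entry of the value.

\bigskip

\noindent
{\bf Claim 1.}
There is a block of negative value such that either $\Delta=0$ and
$|Y_0| \leq 2$, or $\nu(T')-\nu(T) \leq \Delta<0$ and $|Y_0|=1$.

We partition $(Y,N)$ into blocks. First pair a row of $Y$ with a row of $N$
having the same $\delta$, as long as this is possible. If rows remain, the two
sides have no value of $\delta$ in common. Hence $\delta$ is constant on one
side. If this constant is $0$, group two rows of that side with a row with
$\delta=1$ and a row with $\delta=-1$ of the other side, as long as this is
possible. All blocks formed so far have $\Delta=0$.

Pair the remaining rows arbitrarily. The numbers $\Delta$ of these pairs have
the same sign, and their sum is $\nu(T')-\nu(T) \leq 0$. By (\ref{total}), some
block of the partition has negative value. This proves Claim 1.

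\bigskip

Fix such a block. We reverse the $j$th answers of its rows as follows.
\begin{itemize}
\item
Let $Q_j$ be the letter question of column $i$. The first $j-1$ answers decide
whether a word has a star in column $i$. So the rows of $Y_0$ have $1$ there,
and the rows of $N_0$ have $0$. We exchange these letters.
\item
Let $Q_j$ be a star question. The rows of $Y_0 \cup N_0$ answer no to all
earlier star questions, so their stars lie in their tails. We pair $Y_0$ with
$N_0$ and exchange the tails in each pair.
\end{itemize}
Let $U$ be the resulting table, which may have faulty rows in the block. It is
equivalent to $T$ and has the same pattern and the same
$D_1,\ldots,D_{j-1}$. Moreover, $D_j(U)<D_j(T)$ and $\nu(U) \geq \nu(T')$.

The following two operations preserve the class, the pattern and the first $j$
answers of every row:
\begin{enumerate}
\item[(i)] exchanging the tails of two open rows;
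\item[(ii)] exchanging a $0$ and a $1$ between two rows in a column of the tail.
\end{enumerate}
It therefore suffices to remove all faulty rows by (i) and (ii), using at most
four rows, those of the block included. We call this a {\em repair}. We shall
find a repair in all cases but one, and in that case we shall find another
$4$-reduction.

Suppose that $\Delta=0$. Then the open rows of the block have the same multiset
of tails, and the same number of odd heads, in $T$ and in $U$. By (i) we can
give every such tail a head of the parity it had in $T$. This is a repair.

So let $\Delta<0$. Then the block has two rows. Each of its open rows in $U$ has
an even head, and a tail that followed an odd head in $T$. Hence each row of
the block is starred or faulty, and a faulty row has an odd tail.

Let $f \leq 2$ be the number of faulty rows. If $f=0$, we are done. If there are
two faulty rows with different tails, a single operation (ii) repairs both. We
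may thus assume that $f \geq 1$ and that all faulty rows have the same odd
tail $o$.

A {\em mismatch} of a row is a column of the tail in which that row has a
letter $0$ or $1$ different from the letter of $o$. By (ii), a row can pass a
mismatch to any row that has the letter of $o$ in that column. Since $o$ is
odd, we have the following fact.
\begin{equation}
\label{parity}
\begin{array}{c}
\mbox{A plain word of $\KI_n$ has an even head if and only if}\\
\mbox{it has an odd number of mismatches.}
\end{array}
\end{equation}

\bigskip

\noindent
{\bf Claim 2.}
If every plain row of $U$ has at most one mismatch, then there is a repair.

Let $r_1$ be the total number of mismatches in the starred rows of $U$. Let
$r_2$ be the number of open starred rows of $U$ with an odd head. A faulty row
is repaired if it receives a mismatch from a starred row. It is also repaired
if it exchanges tails with an open starred row with an odd head, and the latter
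row then becomes an even plain row. Doing the steps of the first kind first, we
see, without using the hypothesis of the claim, that
\begin{equation}
\label{enough}
\mbox{there is a repair whenever } r_1+r_2 \geq f.
\end{equation}

Let $M$ be the total number of mismatches, and let $q$ be the number of open
starred rows. These numbers are the same for $T$, $T'$ and $U$, and so is the
number of open rows. Write $e(\cdot)$ for the number of open rows with an even
head. Since $\nu(U) \geq \nu(T')$, we have $e(U) \leq e(T')$. By
(\ref{parity}) and the hypothesis of the claim,
$$
f+(M-r_1)+(q-r_2)=e(U) \leq e(T') \leq M+q .
$$
Hence $r_1+r_2 \geq f$, and Claim 2 follows from (\ref{enough}).

\bigskip

\noindent
{\bf Claim 3.}
If a plain row $z$ of $U$ has at least two mismatches, then $T$ has a
$4$-reduction.

The row $z$ is not in the block, so it is a row of $T$. If $f=2$, then $z$
passes one mismatch to each faulty row, and this is a repair.

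Let $f=1$. The block consists of a faulty row $a$ and a starred row $b$. By
(\ref{enough}) we may assume $r_1=r_2=0$. That is, no starred row has a
mismatch, and every open starred row has an even head. We distinguish four
cases.

\medskip

{\em Case 1. Some plain row with at least two mismatches has a mismatch outside
the star set of some starred row $s$.}
It passes this mismatch to $s$ and another one to $a$. This is a repair.

\medskip

In the remaining cases we assume that Case 1 does not hold. Every starred row
has exactly two stars. Hence $z$ has exactly two mismatches, and they form the
star set $S$ of every starred row. By (\ref{parity}), the head of $z$ is odd.

\medskip

{\em Case 2. The row $b$ is open.}
Let $z$ pass one mismatch to $a$. Now $a$ is repaired, and $z$ has an even
tail. Exchange the tails of $z$ and $b$. Then $z$ is starred, and $b$ is a plain
row with an even head and an even tail. This is a repair.

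\medskip

{\em Case 3. Some plain row $w$ has a mismatch outside $S$.}
Since Case 1 does not hold, this is the only mismatch of $w$. Let $w$ pass it
to $b$, and let $z$ pass one mismatch to $w$ and the other to $a$. This is a
repair using the rows $a,b,w,z$.

\medskip

{\em Case 4. The row $b$ is closed, and there is no mismatch outside $S$.}
The closed row $b$ has both its stars in its tail. This is impossible at the
stage of a letter question, so $Q_j$ is a star question. All starred rows are
closed, and no head contains a star.

In both $T$ and $T'$, all $M$ mismatches lie in the columns of $S$, hence in
plain rows. By (\ref{parity}), we get $e(T) \equiv M \equiv e(T') \pmod 2$.
Since $\nu(T')<\nu(T)$, it follows that $e(T') \geq e(T)+2$.

The heads are determined by the first $j-1$ answers, so $T$ and $T'$ have the
same number of even heads. Therefore $T$ has two starred rows $y,y'$ with even
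heads.

Let $x$ be the row of $T$ that forms $N_0$. It has an odd head and the tail
$o$. The row $z$ has an odd head and an odd tail different from $o$. Starting
again from $T$, exchange the tails of $x$ and $y$, and those of $z$ and $y'$.
Then $x$ and $z$ become closed, while $y$ and $y'$ become faulty rows with even
heads and different tails. One operation (ii) repairs both.

We have changed four rows of $T$. The class, the pattern and
$D_1,\ldots,D_{j-1}$ are preserved, and $\nu$ has dropped by two. As $\nu$ is
the first entry of $D_j$, this is a $4$-reduction.

\medskip

This proves Claim 3, and Claims 2 and 3 together prove the theorem.
\end{proof}

\section{Conclusion}

It remains to pass from claws to arbitrary trees.

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on the number of interior vertices. For a claw, (a) and (b)
are Theorems \ref{jc} and \ref{kimura}. Otherwise choose an edge $e$ joining
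two interior vertices. Then $\Gamma$ is the union of two trees with fewer
interior vertices, whose only common edge is $e$. A word satisfies the
conditions at the interior vertices of $\Gamma$ if and only if its two
restrictions do. Lemma \ref{glue} now gives (a) and (b).

Suppose that $\Gamma$ has a vertex of degree at least three. Choose three
edge-disjoint paths from this vertex to leaves, and consider the words that are
$0$ off these paths. They are constant along each path, and they form a copy of
$\JC_3$ or $\KI_3$. A table of such words is equivalent only to tables of such
words. Hence Example \ref{three} gives an element of degree $3$ of
$I_{\JC(\Gamma)}$, and one of degree $4$ of $I_{\KI(\Gamma)}$, which are not
generated in smaller degree.
\end{proof}

To summarize, let $\Gamma$ be any tree other than a path. Over every field, the
largest degree of a minimal generator is exactly $3$ for $I_{\JC(\Gamma)}$ and
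exactly $4$ for $I_{\KI(\Gamma)}$, and in each case there is a Gr\"obner basis
of that degree.

\end{document}
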